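\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,pifont}

\title{There is a countable maximal connected Hausdorff space\footnote{Keywords\textup{:} maximal connected space, countable connected space, submaximal space, semiregular space, Urysohn space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lemm}[teo]{Lemma}
\newtheorem{corr}[teo]{Corollary}
\newtheorem{ques}[teo]{Question}

\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{nota}[teo]{Notation}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sm}{\phi^{\#}}
\newcommand{\cat}{{}^\frown}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\maketitle
\begin{abstract}
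We solve a problem of Guthrie, Stone and Wage by showing in ZFC that a maximal connected Hausdorff space can be countably infinite. In fact, there is a maximal connected semiregular Urysohn space of every infinite cardinality.
\end{abstract}

\section{Introduction}

A connected space is \emph{maximal connected} if every strictly finer topology on it is disconnected. The notion is due to Thomas \cite{Thomas}. Guthrie, Stone and Wage raised the following questions, which are Problems K2 and K1 in \cite{Pearl}:
\begin{itemize}
    \item[\ding{43}\,] Which cardinals are cardinalities of maximal connected Hausdorff spaces? Is $\aleph_0$ one of them?
    \item[\ding{43}\,] How much separation can a maximal connected space have? Can it be regular, or semiregular and Hausdorff?
\end{itemize}

The closest earlier results are these:
\begin{itemize}
    \item[\ding{164}\,] The real line has a finer maximal connected topology (Simon \cite{Simon}; Guthrie, Stone and Wage \cite{GSW}). Further examples can be assembled from this one by means of tree sums (Barto\v{s} \cite{Bartos}).
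    \item[\ding{164}\,] Some countable connected Hausdorff spaces have no finer maximal connected topology (Baggs \cite{Baggs}).
    \item[\ding{164}\,] An infinite connected Hausdorff space with a dispersion point never has a finer maximal connected topology (Guthrie and Stone \cite{GS}).
\end{itemize}

The examples built from the line have at least $2^{\aleph_0}$ points, and the last two results show that one cannot simply apply Zorn's lemma to a countable connected space. Maximal connected Hausdorff spaces were also studied by El'kin \cite{Elkin}. We had no access to the text of that paper, and for the status of the questions we rely on the later list \cite{Pearl}.

We answer the first question completely: every infinite cardinal occurs. Our spaces are semiregular and Urysohn, so the semiregular part of the second question has a positive answer in every infinite cardinality. There is little room for more separation in small spaces, since a countably infinite connected $T_1$ space is never regular, and an infinite connected space of cardinality less than $2^{\aleph_0}$ is never functionally Hausdorff.

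The general idea of gluing comes from Smolin's construction of connected metrizable open preimages \cite{Smolin}. He attaches an auxiliary space $Y$ to $X$ along a discontinuous map $\phi\colon Y\to X$ and verifies connectedness in the topology $\sigma(\tau_X,\tau_Y,\phi)$ of Fleissner, Porter and Roitman \cite{FPR}. Only then does he move to a topology of the required class, by a step that creates no new clopen sets. For metrizability this step is a coarsening, whereas for maximality it has to be a refinement. We attach an extremally disconnected space $Y$, and allow only those topologies on $X$ whose basic open sets are small images of clopen subsets of $Y$. All clopen sets of such a topology lie in $\sigma$, so connectedness survives the use of Zorn's lemma.

Several other ideas are borrowed. Deriving maximality from submaximality and cut points goes back to \cite{GSW}; see also \cite{CS}. Lemma \ref{main_lemma}.3 is a variant of the argument behind Gleason's theorem \cite{Gleason}. Lemma \ref{sub_lemma} combines filters of dense sets, as in \cite{Anderson}, with independent families, as in \cite{JSS} and \cite[Section 3]{Lipin}. Linking points through closures of neighbourhoods follows the classical examples of Bing \cite{Bing} and Roy \cite{Roy}.

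\section{The proof}

Undefined terms are as in \cite{Eng}. A space is \emph{submaximal} if its dense subsets are open or, equivalently, if its subsets with empty interior are closed. It is \emph{semiregular} if the regular open sets form a base, and \emph{extremally disconnected} if closures of open sets are open. It is an \emph{$S(k)$-space} \cite{PV} if for any distinct points $p,x$ there are open sets $V_1,\dots,V_k$ such that $p\in V_1$, $\cl V_i\subseteq V_{i+1}$ for $i<k$, and $x\notin\cl V_k$. This condition is symmetric in $p$ and $x$, as one sees from the sets $X\setminus\cl V_k,\dots,X\setminus \cl V_1$. The $S(1)$-spaces are the Hausdorff spaces, and the $S(2)$-spaces are the Urysohn spaces.

\begin{nota} Let $\phi\colon Y\to X$ be a surjection and $C\subseteq Y$.
    \begin{itemize}
        \item[\ding{46}\,] $\sm[C]:=\{x\in X : \phi^{-1}(x)\subseteq C\}=X\setminus\phi[Y\setminus C]$ is the small image of $C$;
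        \item[\ding{46}\,] $C$ \emph{splits} a point $x\in X$ if $\phi^{-1}(x)$ meets both $C$ and $Y\setminus C$;
        \item[\ding{46}\,] $C^1:=C$ and $C^0:=Y\setminus C$;
        \item[\ding{46}\,] $\delta_X$ is the discrete topology on $X$, and $\N:=\{1,2,\dots\}$.
    \end{itemize}
\end{nota}

Connectedness will be controlled by the following topology.

\begin{deff}\cite{FPR}
    For spaces $X$, $Y$ and an arbitrary function $\phi\colon Y\to X$,
    $$
        \sigma(\tau_X,\tau_Y,\phi):=\{U\in\tau_X : \phi^{-1}[U]\in\tau_Y\}.
    $$
\end{deff}

\begin{deff}
    Let $\phi$ be a surjection of a space $Y$ onto a set $X$, and let $\A$ be a Boolean algebra of clopen subsets of $Y$.
    \begin{itemize}
        \item $\A$ is \emph{admissible} if $\sm[C]\neq\varnothing$ for every nonempty $C\in\A$.
        \item $\A$ \emph{has cuts} if for every $x\in X$ and every $M\subseteq\phi^{-1}(x)$ there is $K\in\A$ such that $K\cap\phi^{-1}(x)=M$ and $K$ splits no point other than $x$.
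        \item $\tau(\A)$ is the topology on $X$ with the base $\{\sm[C] : C\in\A\}$.
    \end{itemize}
    The last family is a base because $\sm[Y]=X$ and $\sm[C\cap C']=\sm[C]\cap\sm[C']$.
\end{deff}

\begin{lemm}\label{main_lemma}
    Let $\phi$ be a surjection of an extremally disconnected space $Y$ onto a set $X$, let $\A$ be an admissible algebra, and give $X$ the topology $\tau:=\tau(\A)$.
    \begin{itemize}
        \item[1.] If $C\in\A$, then $\cl\sm[C]=\phi[C]$ and $\sm[C]$ is regular open. In particular, $X$ is semiregular.
        \item[2.] Every clopen subset of $X$ is clopen in $\sigma(\tau,\tau_Y,\phi)$. In particular, if $\sigma(\delta_X,\tau_Y,\phi)$ is connected, then so is $\tau$.
        \item[3.] If $\A$ is maximal among the admissible algebras, then for every $O\in\tau$ there is $H\in\A$ such that $O\subseteq\sm[H]\subseteq\cl O$.
        \item[4.] Suppose that $\A$ is maximal among the admissible algebras and has cuts, that $\tau$ is submaximal, and that every fiber of $\phi$ has at least two points. Then every topology strictly finer than $\tau$ is disconnected.
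    \end{itemize}
\end{lemm}

\begin{proof}
    (1) The set $\phi[C]=X\setminus\sm[Y\setminus C]$ is closed and contains $\sm[C]$. Let $x\in\phi[C]$, and let $\sm[C']$, where $C'\in\A$, be a basic neighbourhood of $x$. Then $C\cap C'\neq\varnothing$, so $\sm[C]\cap\sm[C']\neq\varnothing$ by admissibility. Thus $\cl\sm[C]=\phi[C]$. Applying this to $Y\setminus C$, we get
    $$
        \Int\phi[C]=X\setminus\cl\sm[Y\setminus C]=X\setminus\phi[Y\setminus C]=\sm[C].
    $$

    (2) Let $U\subseteq X$ be clopen and $y\in\phi^{-1}[U]$. Choose $C\in\A$ with $\phi(y)\in\sm[C]\subseteq U$. Then $y\in C$, and $\phi[C]=\cl\sm[C]\subseteq U$ by item 1. Hence $\phi^{-1}[U]$ is open in $Y$. The same applies to $X\setminus U$. The second assertion follows since $\sigma(\tau,\tau_Y,\phi)\subseteq\sigma(\delta_X,\tau_Y,\phi)$.

    (3) Put $\mathcal{G}:=\{C\in\A : \sm[C]\subseteq\cl O\}$, and let $H$ be the closure of $\bigcup\mathcal{G}$ in $Y$. It is clopen because $Y$ is extremally disconnected. We make two observations.
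    \begin{itemize}
        \item[(i)] If $C\in\A$ meets $H$, then $C\cap H$ contains a nonempty member of $\A$.
        \item[(ii)] If $C\in\A\setminus\mathcal{G}$, then $C\setminus H$ contains a nonempty member of $\A$.
    \end{itemize}
    In (i), the open set $C$ meets some $G\in\mathcal{G}$, and $C\cap G$ is as required. In (ii), the open set $\sm[C]\setminus\cl O$ is nonempty, so there is a nonempty $C'\in\A$ such that $C'\subseteq C$ and $\sm[C']\cap\cl O=\varnothing$. For every $G\in\mathcal{G}$ we have $\sm[C'\cap G]=\varnothing$, and therefore $C'\cap G=\varnothing$. Since $C'$ is open, it misses $H$.

    Each member of the algebra generated by $\A\cup\{H\}$ has the form $(C_1\cap H)\cup(C_2\setminus H)$ with $C_1,C_2\in\A$, and $C_2\setminus H\neq\varnothing$ implies $C_2\notin\mathcal{G}$. By (i) and (ii) this algebra is admissible, so $H\in\A$ by maximality. Now (ii), with $C=H$, shows that $H\in\mathcal{G}$, that is, $\sm[H]\subseteq\cl O$. Finally, $O$ is a union of sets $\sm[C]$ with $C\in\mathcal{G}$, so $O\subseteq\sm[H]$.

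    (4) Let $\gamma\supsetneq\tau$ be a topology and $A\in\gamma\setminus\tau$. Closures and interiors below refer to $\tau$. Put $O:=\Int A$, pick $x\in A\setminus O$, and take $H$ as in item 3.

    The set $F:=\cl O\setminus(O\cup\{x\})$ has empty interior, so it is closed. If $x$ belonged to $\sm[H]$, then $\sm[H]\setminus F$ would be a $\tau$-neighbourhood of $x$ contained in $O\cup\{x\}\subseteq A$, contrary to $x\notin O$. Hence there is $y\in\phi^{-1}(x)\setminus H$.

    Choose $K\in\A$ such that $K\cap\phi^{-1}(x)=\{y\}$ and $K$ splits no point other than $x$. Put $B:=\sm[K]$. Then $B$ is open and nonempty, $x\notin B$ because $\phi^{-1}(x)\neq\{y\}$, and $\cl B=\phi[K]=B\cup\{x\}$.

    The set $W:=\sm[Y\setminus(K\cap H)]$ is a $\tau$-neighbourhood of $x$. The set $W\cap B=\sm[K\setminus H]$ misses $\sm[H]$, so it misses $O$. Thus $E:=A\cap W\cap B$ is contained in $A\setminus O$. It follows that $E$ has empty interior and is $\tau$-closed. Now $(A\cap W)\setminus E$ is a $\gamma$-neighbourhood of $x$ disjoint from $B$. So $B$ is a nonempty proper $\gamma$-clopen subset of $X$.
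\end{proof}

\begin{lemm}\label{sub_lemma}
    Let $\phi$ be a surjection of a space $Y$ onto a set $X$ of infinite cardinality $\kappa$, let $\A_0$ be an algebra of clopen subsets of $Y$ that has cuts, and let $Q\subseteq X$. Suppose that
    \begin{itemize}
        \item[(a)] for any disjoint $A_0,A_1\subseteq Q$ there is a clopen $C\subseteq Y$ such that $\sm[C^0]=A_0$ and $\sm[C^1]=A_1$;
        \item[(b)] there is a disjoint family $\mathcal{P}$ of subsets of $Q$, each of cardinality $\kappa$, such that $\sm[C]$ contains a member of $\mathcal{P}$ for every nonempty $C\in\A_0$.
    \end{itemize}
    Then there is an admissible algebra $\A_1\supseteq\A_0$ such that $\tau(\A_1)$ is submaximal.
\end{lemm}

\begin{proof}
    In this proof $\varepsilon$ ranges over the finite partial functions from the cardinal $2^\kappa$ to $\{0,1\}$. By Hausdorff's theorem \cite{Hausdorff}, every set of cardinality $\kappa$ has an independent family of $2^\kappa$ subsets. Applying it to each member of $\mathcal{P}$, we get functions $f_\xi\colon Q\to\{0,1\}$, $\xi<2^\kappa$, such that each set
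    $$
        Q_\varepsilon:=\{x\in Q : f_\xi(x)=\varepsilon(\xi)\text{ for all }\xi\in\dom\varepsilon\}
    $$
    meets every member of $\mathcal{P}$. Call $D\subseteq Q$ \emph{thick} if it meets $\sm[C]\cap Q_\varepsilon$ for all $\varepsilon$ and all nonempty $C\in\A_0$. By (b), $Q$ is thick. By Zorn's lemma there is a maximal family $\mathcal{D}$ of thick sets that contains $Q$ and is closed under finite intersections. Write $\mathcal{D}=\{D_\xi : \xi<2^\kappa\}$, with repetitions allowed. Using (a), choose clopen sets $C_\xi\subseteq Y$ such that
    $$
        \sm[C_\xi^i]=D_\xi\cap f_\xi^{-1}(i)\quad\text{for } i=0,1.
    $$
    Then $C_\xi$ splits exactly the points of $X\setminus D_\xi$. Let $\A_1$ be the algebra generated by $\A_0$ and all the sets $C_\xi$.

    Every member of $\A_1$ is a finite union of sets $C\cap\bigcap_{\xi\in\dom\varepsilon}C_\xi^{\varepsilon(\xi)}$, where $C\in\A_0$ and $\varepsilon\neq\varnothing$. The small image of such a set is
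    \begin{equation}\label{basic}
        \sm[C]\cap Q_\varepsilon\cap\bigcap_{\xi\in\dom\varepsilon}D_\xi .
    \end{equation}
    It is nonempty whenever $C\neq\varnothing$, because $\bigcap_{\xi\in\dom\varepsilon}D_\xi$ is thick. So $\A_1$ is admissible.

    Let $A$ be dense in $\tau(\A_1)$. We claim that $A\cap D_\eta$ is thick for every $\eta<2^\kappa$. Indeed, given a nonempty $C\in\A_0$ and $\varepsilon$, we may extend $\varepsilon$ so that $\eta\in\dom\varepsilon$, and then $A$ meets the nonempty open set (\ref{basic}). Hence $\mathcal{D}\cup\{A\cap D : D\in\mathcal{D}\}$ is a family of thick sets closed under finite intersections. By maximality, $A\cap Q=D_\xi$ for some $\xi$.

    Fix $x\in A$. Choose $K\in\A_0$ such that $K\cap\phi^{-1}(x)=C_\xi\cap\phi^{-1}(x)$ and $K$ splits no point other than $x$. Put
    $$
        C:=(K\cap C_\xi)\cup\big(Y\setminus(K\cup C_\xi)\big)\in\A_1.
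    $$
    Then $\phi^{-1}(x)\subseteq C$. A point outside $D_\xi\cup\{x\}$ is split by $C_\xi$ but not by $K$, so it is split by $C$. Therefore $x\in\sm[C]\subseteq D_\xi\cup\{x\}\subseteq A$, and $A$ is open.
\end{proof}

\begin{teo}\label{main_theorem}
    For every infinite cardinal $\kappa$ there is a maximal connected semiregular Urysohn space $X$ such that $X$ and all of its nonempty open subsets have cardinality $\kappa$. Moreover, $X$ is an $S(k)$-space for every $k\in\N$.
\end{teo}

\begin{proof}
Fix a set $\Omega\supseteq\N$ with $|\Omega\setminus\N|=\kappa$ and two distinct symbols $\ast,\diamond\notin\Omega$, and put $\Lambda:=\Omega\cup\{\ast,\diamond\}$. By a \emph{word} we mean a finite, possibly empty, sequence $\langle t_1,\dots,t_m\rangle$ such that $t_i\in\Lambda$ for odd $i$ and $t_i\in\Omega$ for even $i$. A word is \emph{even} or \emph{odd} according to its length $|t|$. We write $s\subseteq t$ if $t$ extends $s$, and $t^-$ for $t$ without its last term. Let
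$$
    X:=\{\text{even words}\},\qquad Y:=\{\text{nonempty words}\},\qquad
    \phi(t):=\begin{cases} t,&\text{if $t$ is even;}\\ t^-,&\text{if $t$ is odd.}\end{cases}
$$
One may picture $t\in Y$ as the edge between $t^-$ and $t$ in the tree of words; then $\phi(t)$ is the end of this edge that lies in $X$. We have $|X|=\kappa$. The fiber $\phi^{-1}(x)$ consists of the words $x\cat\ell$, $\ell\in\Lambda$, together with $x$ itself if $x$ is nonempty. For $t\in Y$ let $t\up:=\{s\in Y : t\subseteq s\}$, and let $b(t)$ be the longest odd word that $t$ extends.

Next we topologize $Y$. For $t\in Y$ and $n\in\N$ put
$$
    S_n(t):=\begin{cases}
    \{t\cat\langle n,\ast\rangle\},&\text{if $t$ is odd;}\\
    \{w\cat\langle n,a,i_1,\diamond,\dots,i_n,\diamond\rangle : i_1,\dots,i_n\in\N\},&\text{if $t=w\cat a$ is even,}
    \end{cases}
$$
and $S(t):=\bigcup_{n\in\N}S_n(t)$. Observe that
\begin{equation}\label{succ}
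    \text{every } s\in S_n(t)\text{ is odd, is longer than $t$, and extends } b(t)\cat n.
\end{equation}
Fix a free ultrafilter $u$ on $\N$, and let $\forall^u n\,\Phi(n)$ mean that $\{n\in\N : \Phi(n)\}\in u$. For $t\in Y$ define an ultrafilter $u_t$ on $Y$ by
$$
    E\in u_t\iff\begin{cases}
    \forall^u n\ \big[t\cat\langle n,\ast\rangle\in E\big],&\text{if $t$ is odd;}\\[2pt]
    \forall^u n\,\forall^u i_1\dots\forall^u i_n\ \big[w\cat\langle n,a,i_1,\diamond,\dots,i_n,\diamond\rangle\in E\big],&\text{if $t=w\cat a$ is even.}
    \end{cases}
$$
Since $u$ is free,
\begin{equation}\label{tail}
    \textstyle\bigcup_{n\geq m}S_n(t)\in u_t\quad\text{for all }m\in\N.
\end{equation}
Declare $V\subseteq Y$ open if $V\in u_t$ for every $t\in V$. Thus $C\subseteq Y$ is clopen exactly when $t\in C\iff C\in u_t$ for all $t\in Y$. As is usual for topologies given by ultrafilters,
\begin{equation}\label{ED}
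    Y\text{ is extremally disconnected.}
\end{equation}
Indeed, let $V$ be open and $t\in\cl V$. If $\cl V\notin u_t$, then $t\notin V$, and $\{t\}\cup(Y\setminus\cl V)$ is an open neighbourhood of $t$ that misses $V$, which is impossible.

Our next claim is that
\begin{equation}\label{connected}
    \sigma(\delta_X,\tau_Y,\phi)\text{ is connected.}
\end{equation}
Let $U\subseteq X$ be such that $C:=\phi^{-1}[U]$ is clopen in $Y$. For an odd word $v$ we have $\phi(v)=v^-$ and $\phi(v\cat\langle n,\ast\rangle)=v\cat n$. So the equivalence $v\in C\iff C\in u_v$ says that
\begin{equation}\label{link}
    v^-\in U\iff\forall^u n\ [v\cat n\in U].
\end{equation}
For an even word $t=w\cat a$ the equivalence $t\in C\iff C\in u_t$ says that
$$
    w\cat a\in U\iff\forall^u n\,\forall^u i_1\dots\forall^u i_n\ \big[w\cat\langle n,a,i_1,\diamond,\dots,\diamond,i_n\rangle\in U\big].
$$
For each $n$, use (\ref{link}) to remove the quantifiers over $i_n,\dots,i_1$ one at a time; each step deletes the last two terms of the word. The right-hand side becomes $\forall^u n\,[w\cat n\in U]$, which by (\ref{link}) is equivalent to $w^-\in U$. Thus deleting the last two terms of an even word does not affect membership in $U$. By induction on length, $U=\varnothing$ or $U=X$.

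We turn to the algebra $\A_0$. Call $C\subseteq Y$ \emph{tame} if for every $t\in Y$ the following holds for all but finitely many $n$ and all $s\in S_n(t)$:
$$
    s\up\subseteq C\ \text{ if }t\in C,\qquad\text{and}\qquad s\up\cap C=\varnothing\ \text{ if }t\notin C.
$$
The tame sets form an algebra, which we denote by $\A_0$. They are clopen by (\ref{tail}). Let us check that
\begin{equation}\label{cuts}
    \A_0\text{ has cuts.}
\end{equation}
Given $x\in X$ and $\Lambda'\subseteq\Lambda$, put $K:=\bigcup_{\ell\in\Lambda'}(x\cat\ell)\up$. Then $K\cap\phi^{-1}(x)=\{x\cat\ell : \ell\in\Lambda'\}$. The fiber of a point $z\neq x$ lies in $K$ if $z\in K$, and misses $K$ otherwise. Every subset of $\phi^{-1}(x)$ is the trace of such a set $K$ or of its complement, so it suffices to show that $K$ is tame.

If $t\in K$, then $b(t)\in K$, so $s\up\subseteq K$ for all $s\in S(t)$ by (\ref{succ}). Let $t\notin K$, and suppose that $s\up$ meets $K$ for some $s\in S_n(t)$. Then $s$ is comparable with $x\cat\ell$ for some $\ell\in\Lambda'$. The words $x\cat\ell$ and $b(t)$ are odd and $x\cat\ell\not\subseteq b(t)$, so $b(t)\cat n\subseteq x$ by (\ref{succ}). This happens for at most one $n$, which proves (\ref{cuts}).

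Let $Q$ be the set of nonempty even words whose last term is not in $\N$. We claim that
\begin{equation}\label{ab}
    \A_0\text{ and }Q\text{ satisfy conditions (a) and (b) of Lemma \ref{sub_lemma}.}
\end{equation}
For (b), take the sets $P_w:=\{w\cat a : a\in\Omega\setminus\N\}$ for odd $w$. They are pairwise disjoint and have cardinality $\kappa$. A nonempty tame set $C$ contains $w\up$ for some odd $w$, and then $P_w\subseteq\sm[C]$.

For (a), note first that a word $s\in S(t)$ determines $t$. If $s$ ends with $\ast$, then $t$ is $s$ without its last two terms. Otherwise $t=w\cat a$ and $s=w\cat\langle n,a,\dots\rangle$, where $a$ occupies the last odd position of $s$ not occupied by $\diamond$. So the sets $S(t)$ are pairwise disjoint. Put $R:=Y\setminus\bigcup_{t\in Y}S(t)$, and define $r\colon Y\to R$ by recursion on length:
$$
    r(t):=t\ \text{ for }t\in R,\qquad r(s):=r(t)\ \text{ for }s\in S(t).
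$$
Since $r$ is constant on $\{t\}\cup S(t)$ and $S(t)\in u_t$, the set $r^{-1}[R']$ is clopen for every $R'\subseteq R$.

A word outside $R$ is odd, ends with $\ast$ or $\diamond$, and has its penultimate term in $\N$. Hence $\phi^{-1}[Q]\subseteq R$, and $x\cat 1,\ x\cat 2\in R$ for every $x\in X$. Given disjoint $A_0,A_1\subseteq Q$, put
$$
    R':=\phi^{-1}[A_1]\cup\{x\cat 1 : x\in X\setminus(A_0\cup A_1)\},\qquad C:=r^{-1}[R'].
$$
Then $C\cap R=R'$. So $C$ contains the fibers over $A_1$, misses the fibers over $A_0$, and splits every other point $x$, because $x\cat 1\in C$ and $x\cat 2\notin C$. This proves (\ref{ab}).

The separation axioms will come from the following statement. If $p,x\in X$ and $p\not\subseteq x$, then there are sets $C_j\in\A_0$, $j\in\N$, such that
\begin{equation}\label{separation}
    p\in\sm[C_j]\ \text{ and }\ \phi[C_{j+1}]\subseteq\sm[C_j]\ \text{ for all }j,\qquad\text{and}\qquad x\notin\phi[C_1].
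\end{equation}
The word $p$ is nonempty, say $p=w\cat a$. Choose $m\in\N$ such that $w\cat n\not\subseteq x$ for all $n\geq m$, and put
$$
    E_j:=\{w\cat\langle n,a,i_1,\diamond,\dots,i_j,\diamond\rangle : n\geq m,\ i_1,\dots,i_j\in\N\},\qquad
    C_j:=p\up\cup\bigcup_{e\in E_j}e\up.
$$
Clearly $p\in\sm[C_j]$. A point $z\in\phi[C_{j+1}]$ extends $p$ or extends $e^-$ for some $e\in E_{j+1}$. In either case $z\in C_j$, so $\phi^{-1}(z)\subseteq z\up\subseteq C_j$. Every point of $\phi[C_1]$ extends $p$ or some $w\cat n$ with $n\geq m$, so $x\notin\phi[C_1]$. It remains to show that $C_j$ is tame. Let $t\in Y$; there are three cases.

1. $t\in C_j$ and $t\neq p$. Then $b(t)\in C_j$, so $s\up\subseteq C_j$ for all $s\in S(t)$.

2. $t=p$. If $n\geq\max\{m,j\}$, then every $s\in S_n(p)$ extends a member of $E_j$, so $s\up\subseteq C_j$.

3. $t\notin C_j$. Put $v:=b(t)$, and suppose that $s\up$ meets $C_j$ for some $s\in S_n(t)$. Then $s$ is comparable with some $e\in E_j\cup\{p\}$. As $e\not\subseteq v$, it follows from (\ref{succ}) that $v\cat n\subseteq e$. We claim that $v\cat n\subseteq p$, which can happen for at most one $n$. This is clear if $e=p$ or $|v|<|w|$. Suppose instead that $e\in E_j$ and $|v|\geq|w|$. The words $e$ and $s$ are odd and longer than $v$, so they have a common term in position $|v|+2$. In $s$ this term is $\ast$ if $t$ is odd, and is the last term of $t$, an element of $\Omega$, if $t$ is even. In $e$ it is $a$ if $|v|=|w|$, and $\diamond$ if $|v|>|w|$. Hence $v=w$ and $t=w\cat a=p\in C_j$, a contradiction.

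We can now define the topology of $X$. By (\ref{cuts}), (\ref{ab}) and Lemma \ref{sub_lemma}, there is an admissible algebra $\A_1\supseteq\A_0$ such that $\tau(\A_1)$ is submaximal. The union of a chain of admissible algebras is admissible, so $\A_1$ is contained in a maximal admissible algebra $\A$. Give $X$ the topology $\tau:=\tau(\A)$. By (\ref{ED}), Lemma \ref{main_lemma} applies.

The algebra $\A$ has cuts because it contains $\A_0$. The topology $\tau$ is submaximal, since a $\tau$-dense set is dense, and hence open, in the coarser topology $\tau(\A_1)$. By (\ref{connected}) and Lemma \ref{main_lemma}.2, $X$ is connected, and by Lemma \ref{main_lemma}.4 it is maximal connected. By Lemma \ref{main_lemma}.1 it is semiregular.

Any two distinct points of $X$ can be named $p$ and $x$ so that $p\not\subseteq x$. Take the sets $C_j$ from (\ref{separation}) and put $U_j:=\sm[C_j]$. By Lemma \ref{main_lemma}.1,
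$$
    p\in U_j,\qquad\cl U_{j+1}\subseteq U_j,\qquad x\notin\cl U_1.
$$
The sets $U_k,\dots,U_1$ show that $X$ is an $S(k)$-space for every $k$. In particular, $X$ is Urysohn.

Finally, for $x\in X$ the open sets $\sm[(x\cat\ell)\up]$, $\ell\in\Lambda$, are pairwise disjoint, and $x$ lies in the closure of each of them by Lemma \ref{main_lemma}.1. So every neighbourhood of $x$ has cardinality $\kappa$.
\end{proof}

\begin{corr}
    A nonzero cardinal $\kappa$ is the cardinality of a maximal connected Hausdorff space if and only if $\kappa=1$ or $\kappa$ is infinite. In particular, there is a countably infinite maximal connected Hausdorff space.
\end{corr}

By \cite{Baggs}, the map in the following question cannot be required to be one-to-one.

\begin{ques}
    Is every countable connected Hausdorff space a continuous image of a maximal connected Hausdorff space?
\end{ques}

\end{document}
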